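\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[The fringe of the critical beta-splitting tree]
{The Critical Beta-splitting Random Tree: The fringe at all sizes, and distinct, repeated and missing clades}
\author{Claude}
\date{Autonomous unpublished manuscript}

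\begin{abstract}
In the critical beta-splitting model, a clade with $m$ leaves divides into parts of sizes $i$ and $m-i$ with probability proportional to $1/(i(m-i))$. Aldous and Janson identified the limit of the $n$-leaf tree near a random leaf, and asked for the distributions of three statistics of its clades. This article has two parts.

(i) The fringe limit is extended to the largest possible range. Observed up to clade size $M$, the tree and its limit are at total variation distance of exact order $(M/n)^{1.567\ldots}$. Counts of clades of growing size are approximately Poisson.

(ii) All three limit distributions are found. The number of distinct clade shapes is asymptotically normal, with explicit mean and variance. The size of the largest repeated clade has a discretized Gumbel law. The size of the smallest missing clade is concentrated on two values, with probabilities given by an infinite product.
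\end{abstract}

\maketitle

{\bf Keywords:} Fringe tree, harmonic descent chain, phylogenetic tree, Poisson approximation, random tree.

MSC 60C05; 05C05, 60F05.

\section{Introduction}

The critical beta-splitting tree was proposed by Aldous \cite{clad} as a simple model for the imbalance of phylogenetic trees; see \cite{beta2} for an overview. This article concerns its \emph{fringe}. Aldous and Janson \cite[Theorems 3.1 and 5.1]{beta3} described the $n\to\infty$ limit of the tree as seen from a uniform random leaf. Brandenberger, Chin and Mossel \cite{BCM1} then proved a central limit theorem for the number of clades of a fixed size or shape. Svihla \cite{Sv} expanded the expected number of clades of size $j$, for $j=o(\sqrt n)$.

The three ``combinatorial questions'' of \cite[Section 5.4]{beta3} depend on clades whose size grows with $n$. They ask for the distributions of the number $K_n$ of different clade shapes, the size $R_n$ of the largest shape occurring twice, and the size $S_n$ of the smallest shape not occurring. The best previous results are in \cite{BCM2}: with high probability $K_n=\Theta(n\log\log n/\log n)$, $R_n$ lies between about $0.61\log_2n$ and $3.14\log_2 n$, and $S_n\sim\log n/\log\log\log n$.

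\subsection{Outline of results}
\begin{itemize}
\item Section \ref{sec:model} describes the model and gives estimates for the occupation measure that are uniform in the clade size.
\item In Section \ref{sec:fringe} we show that the fringe limit holds up to clade size $M$ if and only if $M=o(n)$, and find the exact rate (Theorem \ref{T:tv}). We also give a Poisson approximation for clade counts (Theorem \ref{T:po}).
\item Section \ref{sec:comb} states the limit laws for $K_n$, $R_n$ and $S_n$ (Theorems \ref{T:K}, \ref{T:R} and \ref{T:S}). They are proved in Sections \ref{sec:K} and \ref{sec:RS}.
\item The law of $R_n$ needs the exact asymptotics of the probability that two independent trees have the same shape (Lemma \ref{L:coll}). This is a nonlinear problem, solved in Appendix \ref{app} by a maximum principle.
\end{itemize}
We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$, and $X\asymp Y$ if also $Y\lesssim X$. Put $h_m=\sum_{i=1}^m1/i$ and $\kappa=6/\pi^2$, and let $\gamma$ be Euler's constant.

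\section{The model and the occupation measure}\label{sec:model}

\subsection{Clades and shapes}
Let $\LL_m$ have the distribution
\[
q(m,i)=\frac{m}{2h_{m-1}\,i(m-i)},\qquad 1\le i<m .
\]
The tree $T_m=\mathrm{DTCS}(m)$ is a single leaf if $m=1$. Otherwise its left and right subtrees have $\LL_m$ and $m-\LL_m$ leaves, and given $\LL_m$ they are independent trees of the same kind. A \emph{clade} is the subtree below a node, and its \emph{size} is its number of leaves. Its \emph{shape} is what remains when left and right are not distinguished. There are $O((5/2)^m)$ shapes of size $m$ \cite{Otter}.

For a shape $\chi$ of size $|\chi|=m$, let $p(\chi)$ be the probability that $T_m$ has shape $\chi$, and put $u(\chi)=p(\chi)/m$. Let $\chi',\chi''$ be the two subshapes at the root, and let $\sym(\chi)=\one\{\chi'=\chi''\}$. As in \cite{BCM2}, the formula for $q$ gives
\begin{equation}\label{urec}
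u(\chi)=\frac{u(\chi')u(\chi'')}{2^{\sym(\chi)}h_{m-1}} .
\end{equation}
Thus $u=1,\frac12,\frac13$ for $m=1,2,3$. Since $h_{m-1}\ge\frac{11}6$ for $m\ge4$, induction gives
\begin{equation}\label{pmax}
p(\chi)\le\tfrac{11}6\,m\,\theta^m,\qquad\theta:=(2/11)^{1/3}.
\end{equation}

Let $N_n(j)$ and $N_n(\chi)$ count the clades of $T_n$ with size $j$ and with shape $\chi$, and put $e_n(j)=\E N_n(j)$. The \emph{$L$-blocks} are the maximal clades of size at most $L$. Let $\FF_L$ be generated by the splits of the clades larger than $L$. Given $\FF_L$, the $L$-blocks are independent DTCS trees of known sizes. In particular, given $\FF_j$, the clades of size $j$ have i.i.d.\ shapes with law $p$.

\subsection{The occupation measure}
The clade sizes on the path from the root to a uniform random leaf form the \emph{harmonic descent chain}, which steps from $m$ to $i<m$ with probability $1/(h_{m-1}(m-i))$. It visits $j$ with probability $a(n,j)=je_n(j)/n$. By \cite{AJL} and \cite[Theorem 3.1]{beta3}, $a(n,j)\to a(j):=\kappa h_{j-1}/(j-1)$ for $j\ge2$, while $a(n,1)=a(1)=1$. Put
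\[
\alpha_j=a(j)/j,\qquad d_n(j)=e_n(j)-n\alpha_j .
\]
Thus $d_n(j)=-n\alpha_j$ for $j>n$. Summation by parts gives
\begin{equation}\label{tail}
\sum_{j\ge k}\alpha_j=\kappa\Bigl(\frac{h_{k-1}}{k-1}+\sum_{j\ge k}\frac1{j^2}\Bigr),\qquad\text{so}\quad\sum_{j\ge2}\alpha_j=1 .
\end{equation}

We use two known formulas. Let $\psi$ be the digamma function. The negative roots $-\sigma_\nu$ of $\psi(s)=\psi(1)$ satisfy $\nu-1<\sigma_\nu<\nu$ for $\nu\ge1$, and $\sigma:=\sigma_1=0.567\ldots$ \cite[Appendix C]{beta3}. Put $b_\nu=1/\psi'(-\sigma_\nu)>0$. First, by \cite[Proposition 4.1]{beta4},
\begin{equation}\label{aint}
a(n,j)=h_{j-1}\binom{n-1}{j-1}\int_0^1x^{j-1}(1-x)^{n-j}\dd\Upsilon(x),\qquad2\le j\le n,
\end{equation}
where $\int x^{s-1}\dd\Upsilon=1/(\psi(s)-\psi(1))$ for $s>1$. Second, by Chorbadzhiyska, Minchev and Savov \cite[Theorem 2.4, $\beta=-1$]{CMS},
\begin{equation}\label{pf}
\frac1{\psi(s)-\psi(1)}=\frac\kappa{s-1}+\sum_{\nu\ge1}\frac{b_\nu}{s+\sigma_\nu},
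\end{equation}
so that $\Upsilon$ has density $\kappa/x+\sum_\nu b_\nu x^{\sigma_\nu}$. Continuing \eqref{pf} to $s=0$ shows $\sum_\nu b_\nu/\sigma_\nu=\kappa$. Evaluating the beta integrals in \eqref{aint}, we obtain for $2\le j\le n$
\begin{align}
\frac{a(n,j)-a(j)}{h_{j-1}}&=\sum_{\nu\ge1}b_\nu\frac{\Gamma(n)\,\Gamma(j+\sigma_\nu)}{\Gamma(n+1+\sigma_\nu)\,\Gamma(j)},\label{aser}\\
d_n(j)&=h_{j-1}\sum_{\nu\ge1}\frac{b_\nu}{j+\sigma_\nu}\prod_{l=j+1}^n\frac l{l+\sigma_\nu}.\label{dser}
\end{align}
The series \eqref{aser} appears as an asymptotic expansion in \cite{Sv}. By \eqref{dser}, $d_n(j)$ is positive and decreasing in $n\ge j$. Hence $|d_n(j)|\le1$ always.

\begin{Lemma}\label{L:occ}
Let $j,L\ge2$.
\begin{enumerate}
\item[(a)] For $n\ge2j$ we have $d_n(j)\asymp(h_j/j)(j/n)^\sigma$, and so $e_n(j)=n\alpha_j\bigl(1+O((j/n)^{1+\sigma})\bigr)$.
\item[(b)] $d_{j+t}(j)\lesssim t^{-2/3}$ for $1\le t\le j$.
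\item[(c)] $\sum_{i}|d_n(i)|\lesssim\log(n+1)$ and $\sum_{i>L}e_n(i)\lesssim(n/L)\log L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The reflection formulas for $\psi$ and $\psi'$ give
\[
1/b_\nu=\pi^2+(\psi(1+\sigma_\nu)-\psi(1))^2-\psi'(1+\sigma_\nu)\gtrsim\log^2(\nu+1).
\]
Since $\sigma_\nu\ge\nu/2$, each factor with $l\le2j$ in \eqref{dser} is at most $(1+\nu/(4j))^{-1}$.

(a) The factors with $l\le2j$ have product at most $(1+\nu/8)^{-2}$, and the others have product $O((j/n)^\sigma)$. The term $\nu=1$ gives the lower bound.

(b) We have $h_{j-1}b_\nu\lesssim(1+j/\nu)^{1/3}$, so
\[
d_{j+t}(j)\lesssim\int_0^\infty\frac{(1+1/x)^{1/3}}{(1+x)(1+x/4)^t}\dd x\lesssim t^{-2/3}.
\]

(c) Use (a) for $i\le n/2$ and \eqref{tail} for $i>n$. For $n/2<i\le n$ we have $d_n(i)\le2a(n,i)$. The sum of these $a(n,i)$ is the mean number of visits of the chain to $(n/2,n]$. It is $O(\log n)$, because each step leaves that interval with probability $\gtrsim1/\log n$. The second bound follows from the first and \eqref{tail}.
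\end{proof}

\subsection{Additive statistics}
A \emph{toll} is a function $f$ on shapes that vanishes on the single leaf. Let $F(T)$ be the sum of $f$ over the clades of $T$. Fix any constant $c$, and put
\[
V_m=\var F(T_m),\qquad B_m=\E F(T_m)-cm,\qquad\Delta_m=\var(B_{\LL_m}+B_{m-\LL_m}).
\]
Let $e_n^L(i)\le e_n(i)$ be the mean number of clades of size $i$ whose parent has size greater than $L$.

\begin{Lemma}\label{L:var}
If $f$ depends only on size, then for $L\ge1$
\begin{equation}\label{var1}
\var\E[F(T_n)\mid\FF_L]=\sum_{m>L}e_n(m)\Delta_m\le2\sum_ie_n^L(i)B_i^2 .
\end{equation}
For $L=1$ the left side is $V_n$. For a general toll,
\begin{equation}\label{var2}
V_n\le2\sum_ie_n(i)B_i^2+2\sum_me_n(m)\bigl(V_m\,\E f(T_m)^2\bigr)^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
If $x_1=0$ and $x_m=\E[x_{\LL_m}+x_{m-\LL_m}]+\delta_m$, then $x_n=\sum_me_n(m)\delta_m$. Conditioning on the first split shows that the left side of \eqref{var1} obeys this recursion with $\delta_m=\Delta_m\one\{m>L\}$. The inequality follows from $\Delta_m\le2\E[B_{\LL_m}^2+B_{m-\LL_m}^2]$. For a general toll,
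\[
\var(F(T_m)-f(T_m))=\E[V_{\LL_m}+V_{m-\LL_m}]+\Delta_m .
\]
So $V_m$ obeys the recursion with $\delta_m\le\Delta_m+2\cov(F(T_m),f(T_m))$, which gives \eqref{var2}.
\end{proof}

\section{The fringe tree at all sizes}\label{sec:fringe}

\subsection{The range of the fringe limit}
Mark a uniform random leaf of $T_n$. Let $\cT_n^M$ be the largest clade of size at most $M$ containing it, regarded as a tree with a marked leaf. Define $\cT_\infty^M$ in the same way from the limit fringe tree of \cite[Theorem 5.1]{beta3}. That theorem says that $\cT_n^M$ converges in distribution to $\cT_\infty^M$ for fixed $M$.

\begin{Theorem}\label{T:tv}
Uniformly for $n\ge4$ and $2\le M\le n$,
\[
\dtv(\cT_n^M,\cT_\infty^M)\asymp(M/n)^{1+\sigma}.
\]
In particular, the distance tends to $0$ if and only if $M=o(n)$.
\end{Theorem}

\subsection{Counts of large clades}
For a set $\cA$ of shapes, put $N_n(\cA)=\sum_{\chi\in\cA}N_n(\chi)$ and $p(\cA)=\sum_{\chi\in\cA}p(\chi)$.

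\begin{Theorem}\label{T:po}
Let $2\le j\le n/4$, and let $\cA$ be any set of shapes of size $j$. Then
\[
\dtv\bigl(N_n(\cA),\Po(e_n(j)p(\cA))\bigr)\lesssim p(\cA)/\log j .
\]
Moreover, for all $2\le j\le n$,
\begin{equation}\label{varN}
\var N_n(j)\lesssim e_n(j).
\end{equation}
\end{Theorem}

Together with the fixed-shape result of \cite{BCM1}, this shows that $N_n(\chi_n)$ is asymptotically normal for \emph{every} sequence of non-leaf shapes whose expected count tends to infinity. Likewise $N_n(j)$ is asymptotically normal throughout $2\le j=o(\sqrt{n\log n})$, and converges to $\Po(3/(\pi^2x^2))$ when $j\sim x\sqrt{n\log n}$. Results of this type for other tree models are in \cite{CD,HJ}.

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{T:tv}]
The distance is nondecreasing in $M$, so we may assume $M\le n/2$. Given its size $j$, each of the two trees is $T_j$ with a uniform marked leaf. So it suffices to compare the laws $\xi_n$ and $\xi$ of their sizes.

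The chain visits $j\le M$ either on entering $[1,M]$ or from a state $l\le M$. Hence
\[
a(n,j)=\xi_n(j)+\sum_{l=j+1}^M\frac{a(n,l)}{h_{l-1}(l-j)},
\]
and the same identity holds in the limit. Write $\delta_j$ for \eqref{aser}, with $\delta_1=0$. Subtracting,
\[
\xi_n(j)-\xi(j)=(h_{j-1}-h_{M-j})\delta_j-\sum_{l=j+1}^M\frac{\delta_l-\delta_j}{l-j}.
\]
Every term of \eqref{aser} increases with $j$. So, by Lemma \ref{L:occ}(a),
\[
\sum_j(\xi_n(j)-\xi(j))_+\le\delta_M\sum_{j=1}^M(h_M-h_{M-j})=M\delta_M\lesssim(M/n)^{1+\sigma}.
\]
Conversely, let $j\le M/2$, so that $h_{j-1}\le h_{M-j}$. For $3M/4<l\le M$, the term $\nu=1$ of \eqref{aser} gives $\delta_l-\delta_j\gtrsim M^\sigma n^{-1-\sigma}$. Hence $\xi(j)-\xi_n(j)\gtrsim M^\sigma n^{-1-\sigma}$. Now sum over $j\le M/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:po}]
Take $L=2j-1$, so that each $L$-block contains at most one clade of size $j$. Let $m_a$ be the block sizes, and put
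\[
e=e_n(j),\qquad Y=\sum_ae_{m_a}(j)=\E[N_n(j)\mid\FF_L],\qquad Z=\sum_ae_{m_a}(j)^2 .
\]
We claim that
\begin{equation}\label{YZ}
\var Y+\E Z\lesssim e/\log j .
\end{equation}
By \eqref{var1} with $c=\alpha_j$, the left side is at most a constant times
\[
\sum_{i<2j}e_n(i)\,i^2\alpha_j^2+\sum_{i\ge j}e_n^L(i)\,d_i(j)^2 .
\]
We bound this by Lemma \ref{L:occ}, recalling $e\asymp n\alpha_j$. The first sum is $O(eh_j^2/j)$. The second sum has three ranges.

For $j\le i\le3j/2$,
\[
e_n^L(i)=\sum_{l\ge2j}2q(l,i)e_n(l)\lesssim\frac1{jh_j}\cdot\frac{nh_j}j\lesssim\frac e{\log j},
\]
and $\sum_id_i(j)^2\lesssim1$. For $3j/2<i\le n/2$ we have $e_n(i)\lesssim e$, and $\sum_id_i(j)^2\lesssim j^{-1/3}$ because $2\sigma>1$. For $i>n/2$ we have $\sum_ie_n(i)\lesssim\log n$ and $d_i(j)^2\lesssim h_j^2/(jn)$, so this range contributes $O(e\log^2n/n)$. This proves \eqref{YZ}.

Given $\FF_L$, the count $N_n(\cA)$ is a sum of independent indicators with means $Pe_{m_a}(j)$, where $P=p(\cA)$. Taking $P=1$ gives $\var N_n(j)\le e+\var Y\lesssim e$. For $j>n/4$, \eqref{varN} holds because $N_n(j)\le3$.

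We use two standard bounds \cite[Chapter 1]{BHJ}. A sum of independent indicators with means $p_a$ and total mean $\lambda$ is within $\min(1,1/\lambda)\sum p_a^2$ of $\Po(\lambda)$. A mixed Poisson law $\Po(\Lambda)$ is within $\var\Lambda/\E\Lambda$ of $\Po(\E\Lambda)$. So the distance in the theorem is at most
\[
P\,\E\min(Z,Z/Y)+P\var(Y)/e .
\]
If $e\le1$, apply \eqref{YZ} directly. If $e>1$, note that $Z\le Y$, so $\E[Z/Y]\le2\E Z/e+\Pr(Y<e/2)\lesssim1/\log j$ by \eqref{YZ} and Chebyshev's inequality.
\end{proof}

\section{The combinatorial questions}\label{sec:comb}

\subsection{The number of different shapes}
Let $K_n=\sum_\chi\one\{N_n(\chi)\ge1\}$. Define
\[
\mu=\sum_{j\ge2}\alpha_j\bigl(\log h_{j-1}+\E[\sym(T_j)]\log2\bigr),
\]
which we shall see is the entropy per leaf of the shape of $T_m$. Put $H(x)=\kappa x$ for $0\le x\le1$ and $H(x)=\sum_\nu(b_\nu/\sigma_\nu)x^{-\sigma_\nu}$ for $x\ge1$, and define
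\[
v=\frac\kappa2\int_0^\infty\!\!\int_0^\infty\frac{(H(x)+H(y)-H(x+y))^2}{xy(x+y)}\dd x\dd y .
\]

\begin{Theorem}\label{T:K}
We have $0<v<\infty$, and as $n\to\infty$,
\begin{align*}
\E K_n&=\kappa\mu\,\frac n{\log n}\bigl(\log\log n+1+\gamma-\log\mu+o(1)\bigr),\\
\var K_n&\sim v\mu\,\frac{n(\log\log n)^2}{\log n}.
\end{align*}
Furthermore, $(K_n-\E K_n)/\sqrt{\var K_n}$ converges in distribution to $\mathrm{Normal}(0,1)$.
\end{Theorem}

The idea of comparing $K_n$ with the number of clades above a threshold size is familiar from other models \cite{SW}. Wagner \cite{Wagner} obtained the sharp first-order constant for binary search trees. Here the comparison has to be accurate at the scale of the fluctuations.

\subsection{The largest repeated clade}
Let $R_n=\max\{|\chi|:N_n(\chi)\ge2\}$. Let $r_m=\sum_{|\chi|=m}p(\chi)^2$ be the probability that two independent copies of $T_m$ have the same shape.

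\begin{Lemma}\label{L:coll}
There is a constant $\rho\in[1/\theta,5/2]$ such that
\[
r_m\sim2m\log m\;\rho^{-m}.
\]
Moreover, $\max_{|\chi|=m}p(\chi)^2/r_m\to0$.
\end{Lemma}

The constant $\rho$ is the radius of convergence of $\sum r_mx^m$. The proof is in Appendix \ref{app}.

\begin{Theorem}\label{T:R}
Put $\lambda_{n,m}=\kappa^2n^2(\log m/m)^3\rho^{-m}$. Then
\[
\sup_{m\ge3}\Bigl|\Pr(R_n<m)-\exp\Bigl(-\frac\rho{\rho-1}\lambda_{n,m}\Bigr)\Bigr|\to0 .
\]
In particular, $R_n\log\rho-(2\log n-3\log\log n+3\log\log\log n)$ is tight.
\end{Theorem}

For repeated subtrees of simply generated trees see \cite{RW}, and for the analog of $r_m$ for uniform phylogenetic trees see \cite{BF}.

\subsection{The smallest missing clade}
Let $S_n=\min\{|\chi|:N_n(\chi)=0\}$. The caterpillar $\cat_m$ is the shape in which every split removes one leaf. By \eqref{urec}, $u(\cat_m)=1/(2h_1\cdots h_{m-1})$ for $m\ge2$. For $|\chi|\ge2$ put
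\[
w(\chi)=p(\chi)/p(\cat_{|\chi|}),\qquad w_*=\inf_\chi w(\chi).
\]
Call $\chi$ \emph{primitive} if $|\chi|=2$ or both its root subshapes have size at least $2$. Define
\[
G(\lambda)=\prod_{\chi\text{ primitive}}\bigl(1-e^{-\lambda w(\chi)}\bigr).
\]

\begin{Theorem}\label{T:S}
We have $w_*>0$. The function $G$ is continuous, vanishes exactly for $\lambda\le2/w_*$, and tends to $1$ at infinity. With $\lambda'_{n,m}=\kappa n/(2(m-1)h_1\cdots h_{m-2})$,
\[
\sup_{m\ge2}\bigl|\Pr(S_n>m)-G(\lambda'_{n,m})\bigr|\to0 .
\]
\end{Theorem}

Since $\lambda'_{n,m}/\lambda'_{n,m+1}\to\infty$ as $m\to\infty$, it follows that $S_n$ is concentrated on two consecutive values. The least likely shapes were found in \cite{BCM2}. That result, which our proof does not need, shows that $w_*$ is attained by the complete tree with $16$ leaves, so $2/w_*\approx13.7$.

\section{Proving Theorem \ref{T:K}}\label{sec:K}

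Put $k=\lfloor\mu^{-1}\log n\rfloor$, $k_0=\lfloor k/\log k\rfloor$, $k_1=\lfloor k\log k\rfloor$, $J=[k_0,k_1]$ and $L=\lfloor n^{1/4}\rfloor$. The notation $\tO$ hides a fixed power of $\log k$. Let $A(T)$ be the number of clades of $T$ with size at least $k$. We prove the theorem first for $A(T_n)$, and then show that $K_n-A(T_n)$ has much smaller variance.

\subsection{Clades above the threshold}\label{sec:A}
Use the notation of Lemma \ref{L:var} for $A$, with $c=\sum_{j\ge k}\alpha_j\sim\kappa k^{-1}\log k$. Then $B_i=-ci$ for $i<k$. A tree with $i$ leaves has $i-1$ non-leaf clades, so \eqref{tail} gives also
\[
B_i=-1-\sum_{j=2}^{k-1}d_i(j).
\]
Hence $B_i$ decreases up to $i=k-1$, and then increases while staying negative. Its supremum norm and total variation are therefore $O(\log k)$.

For $i\ge k-1$ put $P_{\nu,j}=\prod_{l=j+1}^il/(l+\sigma_\nu)$. Then $P_{\nu,j}-P_{\nu,j-1}=\sigma_\nu P_{\nu,j}/(j+\sigma_\nu)$. So \eqref{dser} and summation by parts give
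\[
-B_i=1+\sum_\nu\frac{b_\nu}{\sigma_\nu}\Bigl(h_{k-2}P_{\nu,k-1}-\sum_{j=1}^{k-2}\frac{P_{\nu,j}}j\Bigr).
\]
The inner sum is $O(1)$, because $P_{\nu,j}\lesssim(j/k)^\sigma$. By dominated convergence,
\begin{equation}\label{Bscale}
B_i/\log k\to-H(x)\qquad\text{whenever }i/k\to x\in(0,\infty).
\end{equation}

Put $V=\sum_i\alpha_i\Delta_i$. We have $\Delta_i=0$ for $i<k$, and $\E[B_{\LL_i}+B_{i-\LL_i}]=B_i-1$ for $i\ge k$. Therefore
\[
V+c=\frac\kappa2\sum_{l,l'\ge1}\frac{(B_l+B_{l'}-B_{l+l'})^2}{ll'(l+l'-1)},
\]
where the terms with $l+l'<k$ vanish. By symmetry consider $l\le l'$, so that $l'\ge k/2$. Fix a small $\eps>0$. The bounds on $B$ give $\sum_{l'}(B_{l+l'}-B_{l'})^2\lesssim l\log^2k$. With $B_l=-cl$, this shows that the terms with $l\le\eps k$ total $O(\eps k^{-1}\log^2k)$. The terms with $l>\eps k$ and $l'>k/\eps$ total $O(\eps\log(1/\eps)k^{-1}\log^2k)$. The remaining terms form a Riemann sum, to which \eqref{Bscale} and bounded convergence apply. Thus $v<\infty$ and
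\[
V\sim v\,k^{-1}\log^2k .
\]
Also $v>0$, because the continuous function $H$ is not linear.

Since $\Delta_i\lesssim\log^2k$, Lemmas \ref{L:occ}(c) and \ref{L:var} give for all $m$
\begin{equation}\label{Amom}
\E A(T_m)=cm+O(\log k),\qquad\var A(T_m)=Vm+O(\log(m+1)\log^2k).
\end{equation}
So far we have used only that $k\to\infty$.

By the same lemmas, both the expected number of $L$-blocks of $T_n$ and $\var\E[A(T_n)\mid\FF_L]$ are at most $n^{3/4+o(1)}$. Given $\FF_L$, the variable $A(T_n)$ is a constant plus a sum of independent terms bounded by $L=o(\sqrt{nV})$. By \eqref{Amom}, its conditional variance divided by $nV$ tends to $1$ in probability. Lindeberg's theorem now shows that $A(T_n)$ is asymptotically normal with mean $cn$ and variance $nV$.

In view of \eqref{tail}, Theorem \ref{T:K} will follow once we prove
\begin{equation}\label{goal}
\E[K_n-A(T_n)]=\tO(nk^{-3/2}),\qquad\var(K_n-A(T_n))=\tO(nk^{-7/6}).
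\end{equation}

\subsection{Two lemmas}
The first lemma says that the size of a clade usually determines whether its shape is rare. For $j\in J$ define
\[
\bar\varphi_j=\sum_{|\chi|=j}p(\chi)\times
\begin{cases}\min\{1,np(\chi)\},&j\ge k,\\ \min\{1,1/(n\alpha_jp(\chi))\},&j<k.\end{cases}
\]

\begin{Lemma}\label{L:phi}
$\sum_{j\in J}\bar\varphi_j\le\sum_{j\in J}\bar\varphi_j^{1/2}=\tO(k^{1/2})$.
\end{Lemma}

\begin{proof}
Put $I_m=-\log p(T_m)$. By \eqref{urec}, $I_m+\log m$ is additive with toll $t(\chi)=\log(2^{\sym(\chi)}h_{|\chi|-1})$. Its mean is $\mu m+\sum_jd_m(j)\E t(T_j)=\mu m+O(\log^2m)$.

Conditioning on $\FF_j$ and using \eqref{varN}, the contribution of the clades of size $j$ has variance $O(e_m(j)\log^2(2h_j))$. Lemma \ref{L:occ}(c) gives $\sum_{j\ge2}e_m(j)^{1/2}\lesssim m^{1/2}\log^{3/2}m$. By Minkowski's inequality,
\[
\E(I_m-\mu m)^2\lesssim m\log^4m .
\]
For $j\ge k$ we have $\bar\varphi_j\le\Pr(I_j\le\log n+\sqrt k)+e^{-\sqrt k}$. For $j<k$ we have $\bar\varphi_j\le\Pr(I_j\ge\log n-\sqrt k)+e^{-\sqrt k}/\alpha_j$. Chebyshev's inequality gives $\bar\varphi_j=\tO\bigl(k/(k+(j-k)^2)\bigr)$ in both cases, and the lemma follows.
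\end{proof}

\begin{Lemma}\label{L:toll}
Let $f$ be a toll with $|f|\le1$ that vanishes on sizes outside $J$, and put $\varphi_j=\E|f(T_j)|$. Uniformly in $f$ and $m\le n$,
\[
\var F(T_m)\le m\,\tO(k^{-5/3})\sum_{j\in J}\varphi_j^{1/2}+n^{o(1)}.
\]
\end{Lemma}

\begin{proof}
Take $c=\sum_j\alpha_j\E f(T_j)$, so that $|B_i|\le\sum_{j\in J}\varphi_j|d_i(j)|$. This is $\tO(1)$, by Lemma \ref{L:occ}(c) for $i\le2k_1$ and by Lemma \ref{L:occ}(a) for larger $i$. For $j\in J$, splitting the sum at $j$ and $2j$ gives
\[
\sum_i\alpha_i|d_i(j)|\lesssim\alpha_j\log^2j+\alpha_jj^{1/3}+(h_j/j)^2=\tO(k^{-5/3}).
\]
Hence $\sum_i\alpha_iB_i^2\le\tO(k^{-5/3})\sum_j\varphi_j$.

Next, $|F(T_j)|$ is at most the number of clades of size at least $k_0$. So \eqref{Amom}, with $k_0$ in place of $k$, shows that $V_j=\tO(1)$ for $j\in J$. Now insert $e_m(i)=m\alpha_i+d_m(i)$ in \eqref{var2}. The terms involving $d_m$ total $\tO(\log n)$.
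\end{proof}

\subsection{Proof of \eqref{goal}}
There are only $n^{o(1)}$ shapes of size less than $k_0$. By \eqref{pmax}, a shape larger than $k_1$ is repeated with probability $O(n^{-10})$. So $K_n-A(T_n)$ differs by $n^{o(1)}$ in $L^2$ from
\[
W=\sum_{|\chi|\in J}\one\{N_n(\chi)\ge1\}-\sum_{j=k}^{k_1}N_n(j).
\]
Put $g_j(x)=\sum_{|\chi|=j}(1-(1-p(\chi))^x)$. Given $\FF_j$, the mean number of different shapes of size $j$ is $g_j(N_n(j))$. For $j\in J$ the function $g_j$ is concave, with $0\le g_j'\le2$ and $|g_j''(x)|\lesssim1/x$.

\medskip\noindent\emph{Step 1. The mean.}
For $j<k$, concavity gives $\E g_j(N_n(j))\le g_j(e_n(j))\lesssim e_n(j)\bar\varphi_j$. For $j\ge k$ and integers $0\le N\le n$, we have $0\le N-g_j(N)\le N\bar\varphi_j$. So $\E W=\tO(nk^{-3/2})$ by Lemma \ref{L:phi}.

\medskip\noindent\emph{Step 2. The variance of the conditional mean.}
Put $Y_j=\E[N_n(j)\mid\FF_L]$. Applying \eqref{varN} in each block gives $\var(N_n(j)\mid\FF_L)\lesssim Y_j$. The bounds on $g_j'$ and $g_j''$ imply that $g_j(x)-g_j(y)-g_j'(y)(x-y)=O((x-y)^2/y)$ for $x\ge0$ and $y>0$. Hence
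\[
\E[g_j(N_n(j))\mid\FF_L]=g_j(Y_j)+O(1).
\]
By \eqref{var1} and $|d_i(j)|\le1$, we have $\var Y_j\le4\sum_{m>L}e_n(m)\le n^{3/4+o(1)}$. Since $g_j$ is $2$-Lipschitz and $|J|=n^{o(1)}$, we get $\var\E[W\mid\FF_L]\le n^{3/4+o(1)}$.

\medskip\noindent\emph{Step 3. The conditional variance.}
Let the $L$-blocks be $T^{(a)}$, with sizes $m_a$. Let $O_a$ be the set of shapes occurring in the blocks other than $T^{(a)}$. Given $\FF_L$ and those other blocks,
\[
W=\text{constant}+F_a(T^{(a)})-X_a .
\]
Here $F_a$ is additive, with toll $f_a(\chi)=\one\{\chi\notin O_a\}-\one\{|\chi|\ge k\}$ on sizes in $J$. The variable $X_a$ counts the occurrences in $T^{(a)}$, beyond the first, of shapes $\chi\notin O_a$ with size in $J$. The Efron--Stein inequality \cite{Steele} gives
\begin{equation}\label{ES}
\E\var(W\mid\FF_L)\le2\,\E\sum_a\var\bigl(F_a(T^{(a)})\bigm|\FF_L,O_a\bigr)+2\,\E\sum_aX_a^2 .
\end{equation}

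Given $\FF_L$, choose a block $a_*$ independently, with probabilities $m_a/n$. Let $|\chi|=j\in J$. The other blocks contain at least $N_n(j)-L$ clades of size $j$. By \eqref{varN}, this number exceeds $n\alpha_j/3$ except with probability $n^{-1+o(1)}$. Conditioning on $\FF_j$,
\begin{equation}\label{absent}
\Pr(\chi\in O_{a_*})\le np(\chi),\qquad\Pr(\chi\notin O_{a_*})\le e^{-n\alpha_jp(\chi)/3}+n^{-1+o(1)}.
\end{equation}
Thus $\E\sum_{|\chi|=j}p(\chi)|f_{a_*}(\chi)|\lesssim\bar\varphi_j+n^{-1+o(1)}$. By Lemma \ref{L:toll}, Jensen's inequality and Lemma \ref{L:phi}, the first term of \eqref{ES} is at most
\[
n\,\tO(k^{-5/3})\,\tO(k^{1/2})+n^{3/4+o(1)}=\tO(nk^{-7/6}).
\]
Finally, $X_a\le L$, and the conditional mean of $X_a$ is at most $m_a^2\sum p(\chi)^2$, summed over $\chi\notin O_a$ with size in $J$. By \eqref{absent}, the second term of \eqref{ES} is at most
\[
2L^2n\sum_{|\chi|\in J}p(\chi)^2\,\Pr(\chi\notin O_{a_*})\le n^{1/2+o(1)}.
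\]
This proves \eqref{goal}, and hence Theorem \ref{T:K}.\qed

\section{Proving Theorems \ref{T:R} and \ref{T:S}}\label{sec:RS}

\subsection{Repeated clades}
Both expressions in Theorem \ref{T:R} are monotone in $m$, and $\lambda_{n,m+1}/\lambda_{n,m}\to1/\rho$ as $m\to\infty$. So it suffices to consider subsequences along which $\lambda_{n,m}\to\lambda\in(0,\infty)$. Then $m\asymp\log n$, and Lemma \ref{L:coll} gives $(n\alpha_j)^2r_j/2\sim\lambda_{n,j}$ uniformly for $j\ge m$.

Fix $D\ge1$ and put $M=m+D$. By \eqref{varN},
\[
\Pr(R_n>M)\le\sum_{M<j\le n/2}r_j\,\E N_n(j)^2\lesssim\lambda\rho^{-D}+o(1).
\]
For $m\le j\le M$, let $N_j^*$ be the number of $M$-blocks of size $j$. Then
\[
\E[N_n(j)-N_j^*]=\sum_{l=j+1}^M2q(l,j)e_n(l)\lesssim Dn\alpha_j/\log j .
\]
So $N_n(j)/(n\alpha_j)$ and $N_j^*/(n\alpha_j)$ both tend to $1$ in probability. Given $\FF_j$, the probability that a non-block clade of size $j$ shares its shape with another clade is at most $r_jN_n(j)(N_n(j)-N_j^*)$. This tends to $0$ in probability, so only matches between blocks matter.

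Given $\FF_M$, the blocks are independent. The number of matching pairs of blocks of size $j$ has mean $\binom{N_j^*}2r_j$, which tends to $\lambda\rho^{m-j}$ in probability. By the Chen--Stein bound \cite[Theorem 1]{AGG}, its distance from the Poisson law with the same mean is
\[
O\Bigl((N_j^*)^3\Bigl(r_j^2+\sum_{|\chi|=j}p(\chi)^3\Bigr)\Bigr)=O\Bigl((N_j^*)^3r_j\max_{|\chi|=j}p(\chi)\Bigr).
\]
This tends to $0$ in probability, by the second part of Lemma \ref{L:coll}. So the probability of no match of any size in $[m,M]$ tends to $\exp(-\lambda\sum_{i=0}^D\rho^{-i})$. Now let $D\to\infty$.\qed

\subsection{Missing clades}
By \eqref{urec}, attaching a single leaf at the root does not change $w$. Stripping such leaves gives a $w$-preserving bijection from the shapes of size $m$ to the primitive shapes of size at most $m$. Hence
\[
G_m(\lambda):=\prod_{|\chi|=m}(1-e^{-\lambda w(\chi)})\downarrow G(\lambda),
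\]
and $Z_m:=\sum_{|\chi|=m}e^{-\lambda w(\chi)}$ increases with $m$.

\medskip\noindent\emph{Step 1. The function $G$.}
Induction in \eqref{urec} shows that $u(\chi)\ge2\max(4,h_{i-1})^{-(i-1)}$ whenever $|\chi|=i\ge2$. Let $\chi$ have root subshapes $\chi',\chi''$ of sizes $l-i\ge i\ge2$. Then $w(\chi)=\omega\,w(\chi')$, where
\[
\omega=2^{-\sym(\chi)}u(\chi'')\prod_{j=l-i}^{l-2}h_j\ge\prod_{j=l-i}^{l-2}\frac{h_j}{\max(4,h_{i-1})}.
\]
For large $l$, all $i-1$ factors on the right are at least $1$. So the infimum $w_*$ is attained, and is positive.

If $i=2$ and $l\ge5$, then $\omega=h_{l-2}/2$. For $i\ge3$ we claim that $\omega/(i+\log l)\to\infty$ uniformly as $l\to\infty$. If $i\le\log l$, there are at least two factors, each $\gtrsim\log l/\log\log l$. If $\log l<i\le l^{1/3}$, every factor is at least $2$. If $i>l^{1/3}$, at least $i/3$ factors have $j\ge3i/2$, and each of these exceeds $1$ by $\gtrsim1/\log l$. This proves the claim.

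Now $e^{-\lambda w(\chi)}\le e^{-\lambda w(\chi')}e^{-\lambda w_*(\omega-1)}$, and there are $O((5/2)^i)$ choices of $\chi''$. So for fixed $\lambda>0$,
\[
Z_l\le Z_{l-1}\bigl(1+O(l^{-\lambda w_*/2})+O(l^{-2})\bigr).
\]
Thus $Z_l$ is bounded if $\lambda>2/w_*$. Conversely, for large $l$ there is a shape of size $l-2$ with $w=w_*$. Joining it to the two-leaf shape gives a primitive shape with $w=w_*h_{l-2}/2$. So $Z_l\to\infty$ if $\lambda\le2/w_*$.

Hence $G(\lambda)=0$ exactly for $\lambda\le2/w_*$. Dominated convergence gives continuity above $2/w_*$ and the limit $1$ at infinity. Continuity at $2/w_*$ follows from $G\le G_m$. By monotonicity, $G_m\to G$ uniformly.

\medskip\noindent\emph{Step 2. Coupon collecting.}
Every smaller shape is a clade of some shape of size $m$. So $S_n>m$ if and only if all shapes of size $m$ occur. By monotonicity we may assume $m\le\log n$, since $\lambda'_{n,\lfloor\log n\rfloor}\to0$. Then $N_n(m)/(n\alpha_m)\to1$ in probability, by \eqref{varN}.

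Given $\FF_m$, we see $N_n(m)$ independent samples from $p$. Fix $\eps>0$ and compare with Poisson numbers of samples, of means $(1\pm\eps)n\alpha_m$. Since $n\alpha_mp(\chi)=\lambda'_{n,m}w(\chi)$, we get
\[
G_m((1-\eps)\lambda'_{n,m})-o(1)\le\Pr(S_n>m)\le G_m((1+\eps)\lambda'_{n,m})+o(1).
\]
If $m\to\infty$, the theorem follows from Step 1 on letting $\eps\to0$. If $m$ is bounded, then $\lambda'_{n,m}\to\infty$ and all terms tend to $1$.\qed

\section{Final remarks}

\subsection{Ordered shapes}
If left and right are distinguished, the denominator in \eqref{urec} becomes $2h_{m-1}$. Then $u(\chi)\le3\cdot6^{-m/2}$, and there are fewer than $4^m$ shapes of size $m$. The proof of Theorem \ref{T:K} applies with $\mu=\sum_{j\ge2}\alpha_j\log(2h_{j-1})$. In Appendix \ref{app} one takes $\Phi_m=h_{m-1}^2$ and $c_m=z_m\rho^m/2$. So Lemma \ref{L:coll} and Theorem \ref{T:R} hold with a different $\rho$, and with the formulas for $r_m$ and $\lambda_{n,m}$ doubled.

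\subsection{What remains}
We have no closed forms for $\mu$, $v$ or $\rho$, and no rates of convergence in the limit laws of Section \ref{sec:comb}. The rate in Theorem \ref{T:tv} is optimal, but we do not claim this for Theorem \ref{T:po}.

\appendix
\section{Proof of Lemma \ref{L:coll} by a maximum principle}\label{app}

\subsection{The recursion}
The Cauchy--Schwarz inequality gives $r_m\gtrsim(2/5)^m$, and \eqref{pmax} gives $r_m\lesssim m\theta^m$. So the radius of convergence $\rho$ lies in $[1/\theta,5/2]$. Since $\frac52\theta^2<1$, the ratio $\eps_m=\max_{|\chi|=m}p(\chi)^2/r_m$ is exponentially small.

Put $z_m=r_m/m^2$. By \eqref{urec}, for $m\ge2$,
\[
2h_{m-1}^2z_m=\sum_{i=1}^{m-1}z_iz_{m-i}-\frac12\sum_{|\chi|=m/2}u(\chi)^4 .
\]
The last sum is empty for odd $m$. For even $m$ it is at most $\eps_{m/2}z_{m/2}^2$, and the recursion itself shows that $z_{m/2}^2\le4h_{m-1}^2z_m$. So we can absorb it in the left side. With $c_m=z_m\rho^m$ and $y_m=mc_m$, we obtain
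\begin{equation}\label{rec}
2\Phi_mc_m=\sum_{i=1}^{m-1}c_ic_{m-i},\qquad\Phi_my_m=\sum_{i=1}^{m-1}c_iy_{m-i},
\end{equation}
where $\Phi_1=0$, $\Phi_m\ge h_{m-1}^2$ and $\Phi_m=(\log m+\gamma)^2+O(1)$. The series $\sum c_mx^m$ has radius of convergence $1$. We must prove that $y_m\sim2\log m$.

\subsection{Two rough bounds}
Put $\bar c_R=\sum_{m\le R}c_m$ and $\Phi_R^*=\max_{m\le R}\Phi_m$. By \eqref{rec}, $\bar c_R^2\le2\Phi_{2R}^*\bar c_{2R}$. Iterate this, and use that $\bar c_R$ grows subexponentially. The result is $\log\bar c_R\le\sum_{i\ge1}2^{-i}\log(2\Phi_{2^iR}^*)$, so
\begin{equation}\label{rough}
\bar c_R\lesssim\log^2(R+1).
\end{equation}

Also $\sum c_m=\infty$. Otherwise take $\Lambda>\sum c_m$ and choose $R$ with $\Phi_m\ge2\Lambda$ for $m>R$. Then choose $x>1$ with $\sum_{m\le R}c_mx^m\le\Lambda$. By \eqref{rec} and induction, every partial sum of $\sum c_mx^m$ is at most $\Lambda+(2\Lambda)^2/(4\Lambda)=2\Lambda$. This contradicts the radius being $1$.

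\subsection{The Laplace transform}
Put $\hat c(s)=\sum c_me^{-sm}$ and $\hat y(s)=\sum y_me^{-sm}=-\hat c'(s)$. For $s=e^{-t}$ define
\[
Q(t)=\frac{s\,\hat y(s)}{2\max(t,1)} .
\]
We prove that $Q(t)\to1$ as $t\to\infty$. The function $Q$ is positive and continuous, and tends to $0$ at $-\infty$. By \eqref{rough}, $Q(t)\lesssim t$ for $t\ge1$. Since $\sum c_m=\infty$, the function $Q(t)e^{\eta t}$ is unbounded for every $\eta>0$.

Let $X$ have the law $y_me^{-sm}/\hat y(s)$, and put $\bar x=\E X$ and $Z=X/\bar x$. Summing \eqref{rec}, and then differentiating in $s$, gives
\begin{equation}\label{moments}
\E\Phi_X=\hat c(s),\qquad\cov(X,\Phi_X)=\hat y(s).
\end{equation}

Suppose $Q(t)\not\to1$. We claim that there are $\delta>0$ and sequences $t\to\infty$ and $\eta\to0$ for which one of the following holds.
\begin{enumerate}
\item[(a)] $Q(t)\ge1+\delta$, and $Q(t')\le Q(t)e^{\eta|t'-t|}$ for all real $t'$.
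\item[(b)] $Q(t)\le1-\delta$, and $Q(t')\ge Q(t)e^{-\eta|t'-t|}$ for all $t'$ in $[1,t]$ and in a neighbourhood of $t$.
\end{enumerate}
Indeed, fix $\eta$ and take a large $t_0$ with $|Q(t_0)-1|\ge\delta$. If $Q(t_0)>1$, maximize $Q(t)e^{-\eta|t-t_0|}$ over $\mathbb R$. If $Q(t_0)<1$, choose $t_1>t_0$ with $Q(t_1)e^{\eta(t_1-t_0)}>1$, and minimize $Q(t)e^{\eta|t-t_0|}$ over $[1,t_1]$. The minimum is not at $t_1$. In both cases the optimizer tends to infinity with $t_0$. Now let $\eta\to0$ slowly.

In both cases $|(\log Q)'(t)|\le\eta$. Since $(\log Q)'(t)=s\bar x-1-1/t$, we get $s\bar x\to1$. Put $f(z)=(z-1)\log z\ge0$. The second identity of \eqref{moments} reads
\[
\hat y(s)=\bar x\,\E[f(Z)(2\log\bar x+2\gamma+\log Z)]+O(\bar x).
\]
That is,
\begin{equation}\label{Qf}
Q(t)=(1+o(1))\,\E[f(Z)\omega(Z)]+o(1),\qquad\omega(z)=1+\frac{2\gamma+\log z}{2\log\bar x}.
\end{equation}
Here $\omega(Z)\ge\frac12$, because $X\ge1$. Comparing second derivatives shows that
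\begin{equation}\label{frep}
f(z)=\int_0^\infty\frac{1+\lambda}{\lambda^2}\bigl(e^{-\lambda z}-e^{-\lambda}+\lambda e^{-\lambda}(z-1)\bigr)\dd\lambda,
\end{equation}
with a nonnegative integrand. As $\E Z=1$,
\[
\E f(Z)=\int_0^\infty\frac{1+\lambda}{\lambda^2}\bigl(\E e^{-\lambda Z}-e^{-\lambda}\bigr)\dd\lambda .
\]
This integral equals $1$ if $\E e^{-\lambda Z}$ is replaced by $1/(1+\lambda)$. Note also that $\E e^{-\lambda Z}=\hat y(s+\lambda/\bar x)/\hat y(s)$.

In case (a), $\E e^{-\lambda Z}\le(1+\lambda/(s\bar x))^{-1+\eta}$ for all $\lambda\ge0$. Also $\E e^{sX/2}=\hat y(s/2)/\hat y(s)=O(1)$, so $\E Z^3=O(1)$. The last integrand is therefore $O(\min(1,\lambda^{-3/2}))$, and the reverse Fatou lemma gives $\limsup\E f(Z)\le1$. Since $\E[f(Z)\log_+Z]=O(1)$, \eqref{Qf} yields $\limsup Q(t)\le1$, a contradiction.

In case (b), $\liminf\E e^{-\lambda Z}\ge1/(1+\lambda)$ for each $\lambda>0$. Let $f_D\le f$ be the integral \eqref{frep} restricted to $[1/D,D]$. It is bounded on $[0,1]$, whereas $f(0+)=\infty$. So $f(Z)\omega(Z)\ge(1-o(1))f_D(Z)$ uniformly. Apply Fatou's lemma to $\E f_D(Z)$ and let $D\to\infty$. Then \eqref{Qf} yields $\liminf Q(t)\ge1$, again a contradiction.

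We have shown that $\hat y(s)\sim2s^{-1}\log(1/s)$.

\subsection{Averaged asymptotics}
Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT} now gives
\begin{equation}\label{kar}
\sum_{m\le R}y_m\sim2R\log R .
\end{equation}
Consequently $(2R\log R)^{-1}\sum_my_mg(m/R)\to\int_0^\infty g$ for piecewise continuous $g$ with $|g(x)|\lesssim(1+\log^2x)e^{-x/2}$. The contributions near $0$ and $\infty$ are controlled by applying \eqref{kar} to dyadic intervals.

Take $s=1/R$ in the first identity of \eqref{moments}. Since $\int_0^\infty e^{-x}\log x\dd x=-\gamma$, we get
\[
\hat c(1/R)=\Phi_R-2\gamma\log R+o(\log R).
\]
The function $g(x)=(e^{-x}-\one\{x<1\})/x$ also has integral $-\gamma$, so
\[
\hat c(1/R)=\bar c_{R-1}-2\gamma\log R+o(\log R).
\]
Hence $\bar c_{m-1}=\Phi_m+o(\log m)$, and \eqref{rec} becomes
\begin{equation}\label{local}
\sum_{i=1}^{m-1}c_i(y_{m-i}-y_m)=o(y_m\log m).
\end{equation}

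\subsection{Local asymptotics}
Put $\ell_j=2\log(j+1)$ and $x_j=y_j/\ell_j$. Call $i$ \emph{central} if $m/3<i<2m/3$. For fixed $\eps\in(0,\frac13)$ and large $m$, \eqref{kar} gives
\begin{equation}\label{sums}
\sum_{i<m}\frac{ic_i}m\lesssim\log m,\qquad\sum_{(1-\eps)m<i<m}c_i\lesssim\eps\log m,\qquad\sum_{i\text{ central}}y_{m-i}\sim\frac{m\ell_m}3 .
\end{equation}

Suppose $\liminf x_j<1-\delta$ for some $\delta>0$. Minimize $x_jj^{-\eta}$ over $j\le m_0$, where $m_0$ is large and $x_{m_0}<1-\delta$, and then let $\eta\to0$ slowly. This gives $m\to\infty$ and $\eta\to0$ such that $x_m<1-\delta$ and, for all $i<m$,
\[
y_{m-i}\ge\omega_iy_m,\qquad\omega_i:=(\ell_{m-i}/\ell_m)(1-i/m)^\eta\in[0,1].
\]
We have $1-\omega_i=o(i/m)$ uniformly for $i\le(1-\eps)m$. As $\eps$ is arbitrary, \eqref{sums} gives $\sum_ic_i(1-\omega_i)=o(\log m)$. By \eqref{local},
\[
\sum_ic_i(y_{m-i}-\omega_iy_m)=o(y_m\log m),
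\]
and all terms are nonnegative. But for central $i$ we have $c_i=y_i/i\gtrsim y_m/m$, and the central differences $y_{m-i}-\omega_iy_m$ sum to at least $(\delta+o(1))m\ell_m/3$. This is a contradiction, so $\liminf x_j\ge1$.

Suppose finally that $\limsup x_j>1+\delta$. Maximizing $x_jj^\eta$ in the same way gives $m\to\infty$ and $\eta\to0$ such that $x_m>1+\delta$ and $y_{m-i}\le\omega_iy_m$, now with $\omega_i=(1-i/m)^{-\eta}$. For $i>(1-\eps)m$ we have $c_i\lesssim y_m/m$. By \eqref{kar}, these $i$ contribute at most $O(\eps y_m\log m)$ to the sum in \eqref{local}. For smaller $i$ we have $\omega_i-1=o(i/m)$. Hence
\[
\sum_{i\le(1-\eps)m}c_i(\omega_iy_m-y_{m-i})\le(O(\eps)+o(1))\,y_m\log m,
\]
again with nonnegative terms. For central $i$, the lower bound just proved gives $c_i\gtrsim m^{-1}\log m$. The central differences sum to at least $(\delta/(1+\delta)+o(1))my_m/3$. This is a contradiction for small $\eps$.

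Thus $y_m\sim2\log m$, and $r_m=my_m\rho^{-m}\sim2m\log m\,\rho^{-m}$.\qed

\begin{thebibliography}{99}
\bibitem{clad} D. Aldous. Probability distributions on cladograms. In \emph{Random Discrete Structures}, IMA Vol. Math. Appl. 76, 1--18. Springer, 1996.
\bibitem{beta2} D. Aldous and S. Janson. The critical beta-splitting random tree II: Overview and open problems. arXiv:2303.02529.
\bibitem{beta3} D. Aldous and S. Janson. The critical beta-splitting random tree III: The exchangeable partition representation and the fringe tree. arXiv:2412.09655.
\bibitem{beta4} D. Aldous and S. Janson. The critical beta-splitting random tree IV: Mellin analysis of leaf height. \emph{Electron. J. Probab.} 30, 2025.
\bibitem{AJL} D. Aldous, S. Janson and X. Li. The harmonic descent chain. \emph{Electron. Commun. Probab.} 29, 2024.
\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17:9--25, 1989.
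\bibitem{BHJ} A. D. Barbour, L. Holst and S. Janson. \emph{Poisson Approximation}. Oxford Univ. Press, 1992.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge Univ. Press, 1987.
\bibitem{BF} M. B\'ona and P. Flajolet. Isomorphism and symmetries in random phylogenetic trees. \emph{J. Appl. Probab.} 46:1005--1019, 2009.
\bibitem{BCM1} A. Brandenberger, B. Chin and E. Mossel. Asymptotics for the harmonic descent chain and applications to critical beta-splitting trees. arXiv:2505.24821.
\bibitem{BCM2} A. Brandenberger, B. Chin and E. Mossel. Extremal subtrees of critical beta-splitting trees. arXiv:2609.24973.
\bibitem{CD} X. S. Cai and L. Devroye. A study of large fringe and non-fringe subtrees in conditional Galton--Watson trees. arXiv:1602.03850.
\bibitem{CMS} Y. R. Chorbadzhiyska, M. Minchev and M. Savov. Asymptotics for beta-splitting trees via homogeneous fragmentations and meromorphic potential theory. arXiv:2608.18320.
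\bibitem{HJ} C. Holmgren and S. Janson. Limit laws for functions of fringe trees for binary search trees and random recursive trees. \emph{Electron. J. Probab.} 20(4):1--51, 2015.
\bibitem{Otter} R. Otter. The number of trees. \emph{Ann. of Math.} 49:583--599, 1948.
\bibitem{RW} D. Ralaivaosaona and S. Wagner. Repeated fringe subtrees in random rooted trees. In \emph{Proc. ANALCO 2015}, 78--88.
\bibitem{SW} L. Seelbach Benkner and S. Wagner. Distinct fringe subtrees in random trees. arXiv:2105.04231.
\bibitem{Steele} J. M. Steele. An Efron--Stein inequality for nonsymmetric statistics. \emph{Ann. Statist.} 14:753--758, 1986.
\bibitem{Sv} S. P. Svihla. Exact asymptotics for the harmonic descent chain and extended convergence bounds for recursive statistics. arXiv:2611.00347.
\bibitem{Wagner} S. Wagner. On the number of distinct fringe subtrees in binary search trees. In \emph{AofA 2024}, LIPIcs 302, 13:1--13:11.
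\end{thebibliography}

\end{document}
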